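# Connected components of closed affine Lusztig varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group over an algebraically closed field $k$ whose characteristic is zero or prime to the order of the Weyl group. Let $w$ be an element of the Iwahori–Weyl group and let $\gamma\in G(k((t)))$. We show that if $(w,\gamma)$ is Hodge–Newton irreducible, then the connected components of the closed affine Lusztig variety $Y_{\le w}(\gamma)$ are indexed by $\pi_1(G)$, and we prove a converse. The proof deforms $\gamma$ over a valuation ring and uses the monodromy of a cameral curve.

As applications, we treat admissible sets at every parahoric level, and we give a formula for the connected components of every closed Kottwitz–Viehmann variety.

## 1. Introduction

### 1.1. Background

Affine Lusztig varieties were introduced by Lusztig [Lus11] and, in the affine Grassmannian, by Kottwitz and Viehmann [KV12]. They are defined like affine Deligne–Lusztig varieties, with ordinary conjugation in place of Frobenius conjugation. They encode orbital integrals of Iwahori–Hecke functions, and they are the fibers of the maps expected to define character sheaves on loop groups.

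Their nonemptiness and dimension are studied in [KV12, Bou15, Chi22, He23], and their irreducible components in [Chi22, He25]. For connected components, the only case we know of in the literature is that of ordinary affine Springer fibers ([KL88, §4], [He23, §3]). In this article we determine when the Kottwitz map separates the connected components.

### 1.2. Notations

Let $G$ and $k$ be as in the abstract. Put $F=k((t))$ and $\mathcal O=k[[t]]$. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with Weyl group $W$ and simple roots $\alpha_1,\dots,\alpha_r$. Let $I\subset G(\mathcal O)$ be the preimage of $B$, and put $\mathrm{Fl}=G(F)/I$ and $\widetilde W=X_*(T)\rtimes W$. The Kottwitz map $\kappa$ identifies $\pi_0(\mathrm{Fl})$ with $\pi_1(G)$. We write $\mathrm{Fl}^0$ for the neutral component.

For $w\in\widetilde W$ and $\gamma\in G(F)$, set
$$X_w=\bigcup_{w'\le w}Iw'I,\qquad Y_{\le w}(\gamma)=\{hI\in\mathrm{Fl}\mid h^{-1}\gamma h\in X_w\}.$$

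The *Newton point* $\nu_\gamma$ is the dominant rational coweight given by the valuations of the eigenvalues of $\gamma$. Among the Newton points of elements of $X_w$ there is a largest one, the *generic Newton point* $\lambda_w$ (see Lemma 2.4). For a translation $t^\mu$ it is the dominant conjugate of $\mu$.

We call $(w,\gamma)$ *Hodge–Newton irreducible* (HN-irreducible) if $\kappa(\gamma)=\kappa(w)$ and
$$\lambda_w-\nu_\gamma=\sum_i c_i\alpha_i^\vee\quad\text{with all }c_i>0.$$

### 1.3. Main results

**Theorem 1.1.** *For every HN-irreducible pair $(w,\gamma)$, the map*
$$\kappa:\pi_0(Y_{\le w}(\gamma))\to\pi_1(G)$$
*is bijective.*

Here $\gamma$ need not be regular or semisimple. The theorem also covers Schubert conditions at any parahoric level, since their preimages in $\mathrm{Fl}$ are of the form $Y_{\le w}(\gamma)$.

For a dominant coweight $\mu$, let $\operatorname{Adm}(\mu)$ be the set of $w$ with $w\le t^{v\mu}$ for some $v\in W$. For a parahoric $P\supset I$, put
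$$Y^P(\mu,\gamma)=\{hP\mid h^{-1}\gamma h\in P\operatorname{Adm}(\mu)P\}.$$

**Corollary 1.2.** *If $(t^\mu,\gamma)$ is HN-irreducible, then $\kappa:\pi_0(Y^P(\mu,\gamma))\to\pi_1(G)$ is bijective for every $P$.*

For $P=G(\mathcal O)$ these are the closed Kottwitz–Viehmann varieties. For them we can drop HN-irreducibility.

**Corollary 1.3.** *Let $\gamma$ be regular semisimple, with $Y^{G(\mathcal O)}(\mu,\gamma)$ nonempty. Write $\mu-\nu_\gamma=\sum c_i\alpha_i^\vee$, and let $\gamma_T\in T(\overline F)$ be a conjugate of $\gamma$ of valuation $\nu_\gamma$. Then*
$$\pi_0\big(Y^{G(\mathcal O)}(\mu,\gamma)\big)\cong X_*(T)/Q_{\mu,\gamma},$$
*where $Q_{\mu,\gamma}$ is generated by the $\alpha_i^\vee$ with $c_i>0$ and the $\alpha^\vee$ with $\operatorname{val}(1-\alpha(\gamma_T))>0$.*

**Remark 1.4.** We do not treat mixed characteristic or non-split groups over $F$. For HN-reducible pairs in $\mathrm{Fl}$, we prove Theorem 1.5 below but give no formula for $\pi_0$.

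### 1.4. Rough sketch of the argument

The closest earlier results concern affine Deligne–Lusztig varieties. There the analogue of Corollary 1.2 was proved in many cases by constructing curves [Vie08, CKV15, Nie18, HZ20], and for all $p$-adic groups in [GLX22].

Computing the components of a special fiber from a specialization map and large monodromy on the generic fiber is a technique of [GLX22]. In that paper the two fibers are compared through local models. That comparison depends on Frobenius and is not available for ordinary conjugation.

Instead, we deform $\gamma$ to a loop $g$ over a valuation ring, and view $g$ as a meromorphic function on an open disc. Modifications of the trivial $G$-bundle that are compatible with $g$ specialize to points of $Y_{\le w}(\gamma)$. Such modifications come from divisors on the cameral curve of $g$, and moving the divisor connects their specializations. The link between cameral monodromy and connected components is due to Ngô, in the setting of the Hitchin fibration [Ngô10, §4].

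### 1.5. More on the arguments

We prove the following more precise statement.

**Theorem 1.5.** *Consider the following conditions.*

1. *The map $\kappa:\pi_0(Y_{\le w}(\gamma))\to\pi_1(G)$ is bijective.*
2. *The variety $Y_{\le w}(\gamma)$ is nonempty, and this map has finite fibers.*
3. *The pair $(w,\gamma)$ is HN-irreducible.*

*Then $(3)\Rightarrow(1)\Rightarrow(2)$. If $\lambda_w$ is nonzero in every simple factor of $G^{\rm ad}$, the three conditions are equivalent.*

The implication $(3)\Rightarrow(1)$ is Theorem 1.1, and it has three steps.

First, cyclic shifts reduce us to a straight element $w$. Second, HN-irreducibility forces the cameral cover to have a single point above the center of the disc. For a general deformation this cover is a normal surface, so Zariski's connectedness theorem applies to it (Propositions 5.6 and 5.7). Third, two points of $Y_{\le w}(\gamma)$ may require deformations with different characteristic polynomials. We compare both with the Steinberg section over a normal space of characteristic polynomials.

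### 1.6. Organization

Section 2 reduces to straight elements. Section 3 constructs the specialization map. Section 4 treats HN-reducible pairs. Section 5 constructs the deformations and proves the monodromy statement. Section 6 proves the results above.

## 2. Group-theoretic setup

The map $\mathrm{Fl}_G\to\mathrm{Fl}_{G^{\rm ad}}$ identifies each reduced connected component of the source with one of the target. If $\kappa(\gamma)=\kappa(w)$, then $Y_{\le w}(\gamma)$ is the preimage of its adjoint analogue. So **we assume that $G$ is adjoint and nontrivial**, except in Theorem 4.2 and §6.5. Let $\tilde G$ be its simply connected cover, with the corresponding subgroups $\tilde T$ and $\tilde I$.

We let $t^\mu$ act on $X_*(T)_{\mathbb R}$ as translation by $\mu$. Let $\mathbf a$ be the open alcove of $I$. We write $\operatorname{inv}$ for relative position in $\mathrm{Fl}$.

### 2.1. Reduction to straight elements

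For a simple affine reflection $s$, put $s*w=\max(w,sw)$ and $w*s=\max(w,ws)$.

**Lemma 2.1.** *There is a bijection $\pi_0(Y_{\le s*w}(\gamma))\cong\pi_0(Y_{\le w*s}(\gamma))$ over $\pi_1(G)$.*

*Proof.* Consider the pairs $(c,c')$ with $\operatorname{inv}(c,c')\le s$ and $\operatorname{inv}(c',\gamma c)\le w$. The two projections map this space properly onto the two varieties.

On a line of type $s$, the relative position to a fixed chamber takes one value at a single point and a larger value elsewhere. Hence each fiber of either projection is a point or a projective line. ∎

**Lemma 2.2.** *Let $J$ be a set of simple affine reflections with $W_J$ finite. Let $x$ be minimal in $W_Jx$ with $xJx^{-1}=J$, and let $v\in W_J$. Then every connected component of $Y_{\le vx}(\gamma)$ meets $Y_{\le x}(\gamma)$.*

*Proof.* Let $P=H\ltimes P^+$ be the parahoric of type $J$, with its standard Levi decomposition, and put $Z=\overline{PxP}/P^+$. For $y\in\{x,vx\}$, the variety
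$$Z_y=\{(g,c)\in Z\times P/I\mid\operatorname{inv}(c,gc)\le y\}$$
is a bundle over $P/I$ with fiber $X_y/P^+$. So it is irreducible, and it is proper over $Z$.

A monomial representative $\dot x$ normalizes $H$ and $H\cap I$, and $PxP=P^+H\dot xP^+$. Every automorphism of $H$ stabilizes a Borel subgroup [St68, 7.2]. Hence every element of $PxP$ is $P$-conjugate into $IxI$, and $Z_x\to Z$ is surjective.

Let $Z_{vx}\to Z'\to Z$ be the Stein factorization. Then $Z'$ is irreducible, and the image of $Z_x$ in $Z'$ is closed of full dimension. So $Z_x$ meets every connected component of every fiber of $Z_{vx}\to Z$. For $hI\in Y_{\le vx}(\gamma)$, apply this to the fiber over $h^{-1}\gamma h$. ∎

**Proposition 2.3.** *Given $w$, there are elements $x\le w'$ of $\widetilde W$, points $p_0\in\overline{\mathbf a}$ and $p\in\mathbf a$, and a rational coweight $\nu$ with dominant conjugate $\lambda$, such that the following hold.*

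1. *For every $\gamma$ there are maps over $\pi_1(G)$*
$$\pi_0(Y_{\le x}(\gamma))\twoheadrightarrow\pi_0(Y_{\le w'}(\gamma))\cong\pi_0(Y_{\le w}(\gamma)).$$
2. *We have $w'(p_0)=p_0+\nu$ and $x(p)=p+\nu$. The linear part of $x$ fixes $\nu$, and $\ell(x)=\langle2\rho,\lambda\rangle$.*

*Proof.* We use the following result of He and Nie [HN14, §2]. By conjugations by simple reflections, none of which increases the length, one can move $w$ to an element $w'$ with these properties. Define $\nu$ by $w'^m=t^{m\nu}$ for $m$ sufficiently divisible, and put $V_{w'}=\{q\mid w'(q)=q+\nu\}$.

- There is $p_0\in\overline{\mathbf a}\cap V_{w'}$ such that every wall through $p_0$ contains $V_{w'}$.
- If $J$ is the set of simple reflections fixing $p_0$, then $w'=vx$ as in Lemma 2.2, and $\ell(x)=\langle2\rho,\lambda\rangle$.

Consider a step $w\mapsto sws\ne w$. Then $sw<w$ or $ws<w$, and by symmetry we assume the first. We have $w=s*(sw)$. The element $(sw)*s$ equals $sws$ if the step preserves the length, and equals $sw$ otherwise. By Lemma 2.1 and induction on length, we may therefore assume that $w$ is itself such a $w'$. Lemma 2.2 gives (1).

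The group $W_J$ fixes $V_{w'}$ pointwise. So $x(p_0)=p_0+\nu$, and the linear part of $x$ fixes $\nu$. It also fixes the half-sum $\rho_J^\vee$ of the positive coroots of the root system with basis $J$. Take $p=p_0+\varepsilon\rho_J^\vee$ for small $\varepsilon>0$. ∎

### 2.2. Characteristic polynomials

Fix data as in Proposition 2.3, and write $x=t^\mu\sigma$ with $\sigma\in W$. By averaging over the linear parts, we may move $p_0$ and $p$ slightly so that their coordinates lie in $\mathbb Z[1/|W|]$. Choose a power $n$ of $|W|$ with $np_0,np,n\nu,n\mu\in X_*(\tilde T)$, and let $u^n=t$.

For a $k[t^{\pm1}]$-algebra $\Lambda$, put
$$\mathbf G(\Lambda)=\tilde G(\Lambda)\,u^{n\mu}\subset\tilde G\big(\Lambda[u]/(u^n-t)\big).$$
The group $G(\Lambda)$ acts on this coset by conjugation. By our assumption on the characteristic, $\mathbf G(F)$ maps onto $\{\gamma\in G(F)\mid\kappa(\gamma)=\kappa(x)\}$. We use the same letter for $\gamma$ and for a lift. Put $\dot x=u^{n\mu}\dot\sigma$, where $\dot\sigma\in\tilde G(k)$ is a representative of finite order.

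Let $\omega_i$ be the fundamental weights, and let $(\rho_i,V_i)$ be the irreducible representation of $\tilde G$ with lowest weight $-\omega_i$. Put
$$n_i=n\langle\omega_i,\lambda\rangle,\qquad m_i=n\langle\omega_i,\lambda-\mu\rangle,\qquad b_i(g)=u^{n_i}\operatorname{tr}\rho_i(g).$$
This defines a map $b=(b_i):\mathbf G(\Lambda)\to\prod_iu^{m_i}\Lambda$.

**Lemma 2.4.** *For $g\in X_{w'}$, the operator $u^{n_i}\rho_i(g)$ preserves the lattice $\rho_i(u^{np_0})V_i[[u]]$. Moreover, $\lambda_w$ exists and equals $\lambda$. If $(w,\gamma)$ is HN-irreducible, then all $n_i>0$ and*
$$b_i(\gamma)\in uk[[u]]\quad\text{for all }i.\tag{2.1}$$

*Proof.* Conjugation by $u^{-np_0}$ takes $\tilde I$ into $\tilde G(k[[u]])$, and it takes a representative of $w'$ into $u^{n\nu}\tilde G(k)$. This proves the first claim on $Iw'I$, and hence on its closure.

The least valuation of an eigenvalue of $\rho_i(g)$ is $-\langle\omega_i,\nu_g\rangle$. So $\nu_g\le\lambda$ on $X_{w'}$, with equality for $g=\dot x$. By Proposition 2.3(1), the same conjugacy classes meet $X_w$ and $X_{w'}$. This gives $\lambda_w=\lambda$. The last claim follows from $\langle\omega_i,\lambda\rangle>\langle\omega_i,\nu_\gamma\rangle\ge0$. ∎

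**Lemma 2.5.** *The map $b$ has a section $\epsilon$, functorial in $\Lambda$.*

*Proof.* Steinberg's theorem [St65, 7.9] holds for any representatives of the simple reflections. So for each $\tau\in\tilde T$, the fundamental characters map $U_{\alpha_1}\dot s_1\cdots U_{\alpha_r}\dot s_r\tau$ isomorphically onto $\mathbb A^r$. Take $\tau=u^{n\mu}$. The resulting isomorphism over $k[u^{\pm1}]$ is the base change of the restriction of $b$ to this slice. That restriction is therefore an isomorphism over $k[t^{\pm1}]$. ∎

## 3. Geometric background

Let $K$ be an algebraic closure of $k((\varpi))$, with valuation ring $V$ and maximal ideal $\mathfrak m$. An *arc* is a $V$-valued point, and its *center* is the image of the closed point. Any finite amount of data over $V$ is defined over a complete discrete valuation ring $V_0\subset V$ that is finite over $k[[\varpi]]$.

### 3.1. Lifting arcs

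**Lemma 3.1.** *Let $\Gamma\to Z$ be a proper surjective morphism of integral Noetherian $k$-schemes, with $Z$ normal, and let $z_0\in Z(k)$.*

1. *If the morphism is birational, then $\Gamma_{z_0}$ is connected.*
2. *In general, $\Gamma_{z_0}$ has a connected component $E$ such that every arc in $Z$ centered at $z_0$ lifts to an arc centered in $E$.*

*Proof.* Part (1) is Zariski's connectedness theorem.

For (2), let $\Gamma\to Z'\to Z$ be the Stein factorization. Choose $z'\in Z'$ above $z_0$, and put $E=\Gamma_{z'}$. As $Z$ is normal, $Z'\to Z$ is universally open [EGA IV, 14.4.4]. Hence the arc lifts to an arc in $Z'$ centered at $z'$. It then lifts to $\Gamma$ by surjectivity and properness, since $K$ is algebraically closed. ∎

### 3.2. The specialization map

Let $f=t\prod_j(t-z_j)$, with the $z_j$ in a $k$-algebra $\Lambda$. Let $\mathrm{Fl}_f$ classify $G$-bundles on $\mathbb A^1_\Lambda$ with a trivialization away from $f=0$ and a $B$-reduction along $t=0$. It is a $G/B$-bundle over a Beilinson–Drinfeld Grassmannian, so it is ind-projective over $\Lambda$ [Zhu17, §3.1].

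Let $\hat\Lambda$ be the $f$-adic completion of $\Lambda[t]$. The group $G(\hat\Lambda[1/f])$ acts on $\mathrm{Fl}_f$, and étale locally every point is represented by an element $h$ of this group.

Given $g\in G(\Lambda[t^{\pm1}])$, we define a closed subspace $\mathcal Y_f(g)\subset\mathrm{Fl}_f$. Choose $N$ such that $t^N\operatorname{Ad}$ is integral on $X_x$. First require that $t^N\operatorname{Ad}(h^{-1}gh)$ have entries in $\hat\Lambda$. On this closed locus, $h^{-1}gh$ has an image in $G(\Lambda((t)))$. Then require that this image lie in $X_x$.

For $z\in\mathfrak m$, put $F_z=K((t-z))$. Let $P_z=G(K[[t-z]])$ if $z\ne0$, and let $P_0$ be the Iwahori subgroup of $G(F_0)$. Form the restricted product
$$\mathcal F=\prod_{z\in\mathfrak m}{}'\,G(F_z)/P_z .$$
For $g\in\mathbf G(V[t^{\pm1}])$, with reduction $\bar g$ modulo $\mathfrak m$, put
$$\mathcal Y(g)=\{(h_z)\in\mathcal F\mid h_0^{-1}gh_0\in X_x,\ \ h_z^{-1}gh_z\in P_z\text{ for }z\ne0\}.$$

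A point of $\mathcal F$ is a $K$-point of $\mathrm{Fl}_f$ for some $f$ with roots in $\mathfrak m$. The special fiber of this $\mathrm{Fl}_f$ is $\mathrm{Fl}$. Properness gives a map
$$\operatorname{sp}:\mathcal F\to\mathrm{Fl}(k),\qquad \operatorname{sp}(\mathcal Y(g))\subset Y_{\le x}(\bar g),\qquad \kappa(\operatorname{sp}y)=\sum_z\kappa(y_z).$$

Let $V(t)\subset K(t)$ be the ring of the Gauss valuation. Its residue field is $k(t)$. Each of its elements lies in $\hat V[1/f]$ for a suitable $f$, as one sees by factoring the denominator. Hence
$$\operatorname{sp}(hy)=\bar h\operatorname{sp}(y)\qquad\text{for }h\in G(V(t)).\tag{3.1}$$

### 3.3. Weak approximation

Recall that every torsor under a torus over a $C_1$ field is trivial.

**Lemma 3.2.** *Let $\mathcal T$ be a torsor under a torus over $V(t)$. Let $h_0\in\mathcal T(k(t))$, and let $\Sigma\subset\mathfrak m$ be finite. The points of $\mathcal T(V(t))$ that reduce to $h_0$ form a nonempty set with dense image in $\prod_{z\in\Sigma}\mathcal T(F_z)$.*

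*Proof.* Let $K^h$ be the henselization of $K(t)$ for the Gauss valuation. The fields $K(t)$, $K^h$ and $F_z$ are $C_1$. So over $K(t)$ we may identify $\mathcal T$ with a torus.

Write this torus as the quotient of an induced torus by a subtorus. The quotient map is surjective on $K^h$-points and on $F_z$-points. An induced torus is open in an affine space. By weak approximation for inequivalent rank one valuations, $\mathcal T(K(t))$ is therefore dense in $\mathcal T(K^h)\times\prod_\Sigma\mathcal T(F_z)$.

The integral points of $\mathcal T(K^h)$ reducing to $h_0$ form an open set, which is nonempty by smoothness. ∎

## 4. Hodge–Newton decomposition

**Proposition 4.1.** *Suppose that $\langle\omega_i,\nu_\gamma\rangle=\langle\omega_i,\lambda_w\rangle>0$ for some $i$. Then every nonempty fiber of $\kappa:\pi_0(Y_{\le w}(\gamma))\to\pi_1(G)$ is infinite.*

*Proof.* We may take $w=w'$. After conjugating $\gamma$, we may consider the fiber over $0$. For $c=hI$ with $h\in\tilde G(F)$, put $\mathcal L_c=\rho_i(hu^{np_0})V_i[[u]]$. If $c\in Y_{\le w}(\gamma)$, then $e=u^{n_i}\rho_i(\gamma)$ preserves $\mathcal L_c$, by Lemma 2.4.

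Decompose $V_i((u))=V'\oplus V''$ according to the unit and non-unit eigenvalues of $e$. By hypothesis $V'\neq0$. By Hensel's lemma, the projector onto $V'$ lies in $k[[u]][e]$. So the family of lattices $\mathcal L_c$ splits, and the volume of $\mathcal L_c\cap V'$ is locally constant in $c$.

A power $\gamma^m$ with $m>0$ lies in $\tilde G(F)$ and preserves $Y_{\le w}(\gamma)\cap\mathrm{Fl}^0$. It changes this volume by $-mn_i\dim V'\ne0$. ∎

The next two statements are needed only for Corollary 1.3.

**Theorem 4.2** ([KV12, §3]). *Let $G$ be reductive, and let $MN$ be a standard parabolic subgroup. Let $\mu$ be dominant, and let $\gamma\in M(F)$ be regular semisimple in $G$. Suppose that $\gamma$ and $\mu$ have the same image in $\pi_1(M)$, and that the eigenvalues of $\gamma$ on $\operatorname{Lie}N$ have positive valuation. If $h^{-1}\gamma h\in G(\mathcal O)t^\mu G(\mathcal O)$, then $h\in mG(\mathcal O)$ for some $m\in M(F)$ with $m^{-1}\gamma m\in M(\mathcal O)t^\mu M(\mathcal O)$.*

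**Lemma 4.3** (cf. [KL88, §4]). *For $\gamma\in G(\mathcal O)$, the set of connected components of its fixed locus in $\mathrm{Gr}_G$ is in bijection with $\pi_1(H)$. Here $H$ is the connected centralizer of the semisimple part of $\gamma \bmod t$.*

*Proof.* Take the Jordan decomposition $\gamma=\gamma_s\gamma_u$ in the pro-algebraic group $G(\mathcal O)$. After conjugation, $\gamma_s\in T(k)$ and $\gamma_u\in H(\mathcal O)$. Looking at Iwahori orbits shows that the fixed locus of $\gamma_s$ is $\mathrm{Gr}_H$.

The element $\gamma_u$ fixes a point in each component of $\mathrm{Gr}_H$, and it fixes a chamber above each fixed point. Two fixed chambers in the same component of $\mathrm{Fl}_H$ are joined by a minimal gallery, which is also fixed. A unipotent element fixing two points of $\mathbb P^1$ fixes all of it. So the fixed locus in each component of $\mathrm{Gr}_H$ is connected. ∎

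## 5. Generic deformations and their monodromy

In this section we assume that all $n_i>0$.

### 5.1. An integral model of the cameral cover

We use a one-parameter version of the toric part of the Vinberg monoid (cf. [Bou15, Chi22]). Let $R\subset k[u^{\pm1}][\tilde T]$ be the span of the monomials
$$u^je^\chi\quad\text{with}\quad j+n\langle\chi,v\lambda\rangle\ge0\ \text{ for all }v\in W.$$
It is the normal toric ring attached to the cone over the convex hull of $nW\lambda$, and $R[1/u]=k[u^{\pm1}][\tilde T]$. The vertex $n\lambda$ gives an open chart
$$\tilde T\times\mathbb A^1\subset\operatorname{Spec}R,\tag{5.1}$$
in which $(h,u)$ corresponds to $hu^{n\lambda}$ when $u\neq0$.

**Lemma 5.1.** *We have $R^W=k[u,b_1,\dots,b_r]$. The map $\operatorname{Spec}R\to\operatorname{Spec}R^W$ is finite flat and has a single point above the origin. It is étale above the image of $(h,0)$ if $h$ is regular in $Z_{\tilde G}(\lambda)$.*

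*Proof.* The $k[u]$-module $R^W$ has a basis consisting of the orbit sums of $u^{n\langle\omega,\lambda\rangle}e^{-\omega}$, for $\omega$ dominant. The monomials in the $b_i$ are unitriangular in this basis for the dominance order. This proves the first claim. The ring $R$ is Cohen–Macaulay by Hochster's theorem, hence flat over $R^W$.

Grade $R$ by the exponent of $u$. Since $\lambda$ is nonzero in each simple factor, the degrees are nonnegative and the degree zero part is $k$. So the vertex of $\operatorname{Spec}R$ is fixed by $W$, and it is the only point above the origin.

The stabilizer of $(h,0)$ consists of the elements of $W$ fixing both $\lambda$ and $h$. It is trivial under the stated hypothesis, because $Z_{\tilde G}(\lambda)$ has simply connected derived group. ∎

### 5.2. Conjugacy classes in the open cell

Let $U$ be the pro-unipotent radical of $\tilde I$. The cell $\tilde I\dot x\tilde I$ is the disjoint union of the sets $U\theta\dot xU$, for $\theta\in\tilde T$. This gives a morphism
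$$\theta:\tilde I\dot x\tilde I\to A:=\tilde T/(1-\sigma)\tilde T,$$
which is invariant under conjugation by $\tilde I$. Put $L=Z_{\tilde G}(\nu)$. The element $\theta\dot\sigma$ of $L$ is semisimple. We call $\theta$ *regular* if $\theta\dot\sigma$ is regular in $L$.

Let $\mathcal K_m\subset\tilde G(k[[u]])$ be the $m$-th congruence subgroup. Conjugation by $u^{-np}$ identifies $\tilde G(F)$ with the fixed points of the action
$$g(u)\mapsto\zeta^{np}g(\zeta u)\zeta^{-np},\qquad\zeta^n=1.\tag{5.2}$$
Checking on root groups shows that it identifies $U$ with the fixed points in $\mathcal K_1$. It takes $\theta\dot x$ to $\theta\dot\sigma u^{n\nu}$. Hence
$$b(g)|_{u=0}=\beta(\theta(g))\qquad\text{for }g\in\tilde I\dot x\tilde I,$$
where $\beta_i(\theta)$ is the trace of $\theta\dot\sigma$ on the subspace of $V_i$ of lowest $\nu$-weight.

**Lemma 5.2.**

1. *The regular elements form a dense open subset of $A$.*
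2. *The torus $A$ is open in a normal variety $\bar A$, to which $\beta$ extends as a finite map $\bar A\to\mathbb A^r$ with a single point $o$ above $0$.*

*Proof.* (1) Put $T'=(\tilde T^\sigma)^\circ$. Let $H\subset L$ be the connected centralizer of $T'$ and $\dot\sigma$ in $\tilde G$. It is reductive.

Let $\zeta$ be a primitive $n$-th root of unity and put $\tau=\zeta^{np}$. This element is regular in $\tilde G$, since $p\in\mathbf a$. As $\sigma p-p=\nu-\mu$, the commutator of $\dot\sigma$ and $\tau$ is $\zeta^{n\nu}\zeta^{-n\mu}$, which is central in $L$. So $\tau$ normalizes $H$, and $(H^\tau)^\circ=T'$ is central in $H$.

A connected group having an automorphism with finitely many fixed points is solvable [St68, 10.12]. Applying this to the derived group of $H$ shows that $H$ is a torus. For general $\theta\in T'$, the connected centralizer of $\theta\dot\sigma$ is $H$. So regular elements exist, and the condition is open.

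(2) The point $\beta(\theta)$ is the image of a point $(h,0)$ of (5.1), with $h$ conjugate to $\theta\dot\sigma$. By Lemma 5.1, it determines the conjugacy class of $\theta\dot\sigma$ up to finitely many choices. For $\theta\in T'$ and $m$ the order of $\dot\sigma$, we have $(\theta\dot\sigma)^m=\theta^m$. Since $T'\to A$ is surjective, $\beta$ is quasi-finite.

Let $\bar A$ be the normalization of $\mathbb A^r$ in $A$. By Zariski's main theorem, $A$ is open in $\bar A$. We have $\beta_i(c^{-n\nu}\theta)=c^{n_i}\beta_i(\theta)$ for $c\in k^\times$. So $k[\bar A]$ is a graded domain, finite over a positively graded polynomial ring. Its degrees are therefore nonnegative and its degree zero part is $k$. The vertex $o$ is the only point above $0$. ∎

The next proposition will also be applied over algebraically closed extensions of $k$.

**Proposition 5.3.** *Let $\theta\in A(k)$ be regular. Let $a=(a_i)$ satisfy $a_i\in u^{m_i}F\cap k[[u]]$ and $a|_{u=0}=\beta(\theta)$. Then the elements $g\in\tilde I\dot x\tilde I$ with $\theta(g)=\theta$ and $b(g)=a$ form exactly one $\tilde I$-conjugacy class. They are regular semisimple and have no conjugate in $X_x\setminus IxI$. If $\sigma=1$, the class meets $\tilde T(\mathcal O)\dot x$.*

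*Proof.* Lift $\theta$ to $\tilde T$. It suffices to classify the $U$-conjugacy classes in $U\theta\dot xU$. We conjugate by $u^{-np}$ as above. Put $\delta=\theta\dot\sigma u^{n\nu}$. Let $H$ be the centralizer of $\theta\dot\sigma$ in $L$, which is a maximal torus, and put $H_1=H(k[[u]])\cap\mathcal K_1$.

We first show that every element of $\mathcal K_1\delta\mathcal K_1$ is $\mathcal K_1$-conjugate into $\delta H_1$. It is clearly conjugate into $\delta\mathcal K_1$. Suppose it has been brought into $\delta'\mathcal K_m$, with $\delta'\in\delta H_1$. Write it as $\delta'k_+k_0k_-$, using the Iwahori decomposition of $\mathcal K_m$ with respect to $\nu$.

Both $\delta'k_+\delta'^{-1}$ and $\delta'^{-1}k_-\delta'$ lie in $\mathcal K_{m+1}$. So two conjugations by elements of $\mathcal K_m$ bring our element into $\delta'k_0\mathcal K_{m+1}$. Since
$$\operatorname{Lie}L=\operatorname{Lie}H\oplus(1-\operatorname{Ad}(\theta\dot\sigma))\operatorname{Lie}L,$$
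a conjugation by $\mathcal K_m\cap L$ brings it into $\delta H_1\mathcal K_{m+1}$. This process converges.

By Lemma 5.1 and Hensel's lemma, $b$ maps $\delta H_1$ bijectively onto $\beta(\theta)+uk[[u]]^r$. Let $\delta h$ be the preimage of $a$. As $a_i\in u^{m_i}F$, uniqueness shows that $h$ is fixed by (5.2). This proves existence, and also the last assertion.

Two elements of $U\theta\dot xU$ with invariant $a$ become conjugate under $\mathcal K_1$. The conjugating elements form a torsor under a conjugate of $H_1$, and this torsor is stable under (5.2). That group is abelian and uniquely $n$-divisible, so the torsor has a fixed point. This proves uniqueness.

The elements of $\delta H_1$ are regular semisimple with Newton point $\lambda$. If $g'\in IyI$, then $g'^m$ lies in a cell of length at most $m\ell(y)$. Mazur's inequality then gives $\langle2\rho,\nu_{g'}\rangle\le\ell(y)$. Since $\langle2\rho,\lambda\rangle=\ell(x)$, no conjugate of $g$ lies in a cell with $y<x$. ∎

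### 5.3. Good deformations

Let $D=\prod_\alpha(1-e^\alpha)$ be the discriminant, viewed as a class function on $G$.

**Definition 5.4.** An element $g\in\mathbf G(V[t^{\pm1}])$ is *good* if the following hold.

- (a) The reduction $\bar g$ is regular semisimple and satisfies (2.1).
- (b) We have $b(g)\in V[u]^r$, and $b(g)|_{u=0}=\beta(\theta)$ for a regular $\theta\in A(K)$.
- (c) Every zero $z\in\mathfrak m\setminus\{0\}$ of $D(g)$ is simple, and only one pair of roots $\pm\alpha$ is trivial on the semisimple part of $g(z)$.

These conditions depend only on $b(g)$.

**Lemma 5.5.** *Let $g_0\in\mathbf G(k[t^{\pm1}])$ be regular semisimple, lie in $X_x$ and satisfy (2.1). Then $g_0$ has a good lift $g$ which, over $K((t))$, lies in $\tilde I\dot x\tilde I$ and has $\theta(g)$ regular.*

*Proof.* Take a reduced expression $x=s_1\cdots s_\ell\,\omega$ with $\ell(\omega)=0$. Let $\iota_j:\mathrm{SL}_2\to\tilde G(k[t^{\pm1}])$ be attached to $s_j$. Since $X_x$ is the product of the corresponding minimal parahorics and $\omega$, we can write
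$$g_0=\iota_1(h_1^0)\cdots\iota_\ell(h_\ell^0)\,g',\qquad h_j^0\in\mathrm{SL}_2(k),\quad g'\in\tilde I\dot\omega.$$

Choose a morphism $\psi:\mathbb A^M\to\tilde G$ with $\psi(0)=1$ that is smooth at $0$. A suitable product of conjugates of root groups will do. For $q=(\theta,h_1,\dots,h_\ell,y,y')$ in $Q=\tilde T\times\mathrm{SL}_2^\ell\times\mathbb A^{2M}$, put
$$g_q=\theta\,\iota_1(h_1)\cdots\iota_\ell(h_\ell)\,g'\,\psi(ty+t^2y').$$
Then $g_0=g_{q_0}$ for some $q_0\in Q(k)$. For general $q$, the loop $g_q$ lies in $\tilde I\dot x\tilde I$, and $\theta(g_q)$ is regular by Lemma 5.2(1).

Let $\Omega\subset Q\times\mathbb G_m$ be the open set of $(q,u)$ such that $\psi$ is smooth at $ty+t^2y'$. For $t\neq0$, the value and the derivative of $ty+t^2y'$ can be prescribed freely. So $(q,u)\mapsto(g_q(u),\partial_ug_q(u))$ is a smooth map from $\Omega$ to the tangent bundle of $\tilde G$.

The map $\tilde G\to\tilde T/W$ is flat, and it is smooth outside codimension two [St65]. The divisor of $D$ on $\tilde T/W$ is reduced, since $\operatorname{char}k\ne2$. Hence the tangent vectors that violate (c) lie in a closed set of codimension at least two. The preimage of this set in $\Omega$ does not dominate $Q$.

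Choose an arc in $Q$ centered at $q_0$ whose generic point avoids all these proper closed subsets. For this arc, every nonzero $u\in\mathfrak m$ gives a point of $\Omega$. The resulting loop $g$ has the required properties. ∎

### 5.4. Monodromy

Let $g$ be good and defined over $V_0$, with maximal ideal $\mathfrak m_0$. Use $b(g)$ to form the *cameral surface*
$$C=\operatorname{Spec}\big(R\otimes_{R^W}V_0[u]_{(\mathfrak m_0,u)}\big).$$

**Proposition 5.6.** *For every such $V_0$, the scheme $C$ is local, normal and integral.*

*Proof.* It is finite flat over a regular local scheme of dimension two, so it is Cohen–Macaulay. By (a), the closed point of the base maps to the origin of $\operatorname{Spec}R^W$. So $C$ is local, by Lemma 5.1.

The cover is étale above the prime generated by $\mathfrak m_0$, by (a). It is étale above the prime $(u)$, by (b). By (c), at the remaining points of codimension one it is either étale or, geometrically, of the form $y^2=t-z$. So $C$ is regular in codimension one, and hence normal. A normal local scheme is integral. ∎

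Let $S$ be the connected centralizer of $g$ in $G$. It is a torus over the locus where $tD(g)$ is invertible, and in particular over $V(t)$.

**Proposition 5.7.** *Let $g$ be good, and let $y,y'\in\mathcal Y(g)$. Suppose that $y_0'\in S(F_0)y_0$ and that $\kappa(\operatorname{sp}y)=\kappa(\operatorname{sp}y')$. Then $\operatorname{sp}y$ and $\operatorname{sp}y'$ lie in the same connected component of $Y_{\le x}(\bar g)$.*

*Proof. Step 1: we have $y_z'\in S(F_z)y_z$ for every $z$.*

Let $z\ne0$, and choose an $n$-th root of $t$ in $K[[t-z]]$. Let $g'\in\tilde G(K[[t-z]])$ be a conjugate of $g$. Up to sign, $D(g')$ is the sum of the principal minors of size $\dim G-r$ of $1-\operatorname{Ad}g'$.

If $g'(z)$ were not regular, its centralizer would have dimension at least $r+2$. These minors would then vanish to order at least two, contradicting (c). So $g'$ has regular reduction.

Two elements of $\tilde G(K[[t-z]])$ with regular reduction and equal fundamental characters are conjugate in that group. Indeed, conjugating the Steinberg section gives a smooth surjection $\tilde G\times\mathbb A^r\to\tilde G^{\rm reg}$ ([St65]; see also [Chi22, §2]). This proves the claim.

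*Step 2: the modifications attached to divisors.*

Choose a finite set $\Sigma\subset\mathfrak m$ containing $0$, the zeros of $D(g)$ in $\mathfrak m$, and the supports of $y$ and $y'$. Enlarge $V_0$ so that these data are defined over it. Let $C^\circ$ be the generic fiber of $C$ with the points above $\Sigma$ removed.

Where $tD(g)\neq0$, the cameral cover parametrizes pairs $P=(u,\tau)$ with $\tau\in\tilde T$ conjugate to $g(u)$. It is finite étale over this part of the $t$-line. Conjugating $\tau$ to $g(u)$ gives an isomorphism $\iota_P:T\to S$ over the cover, and $\iota_{vP}\circ v=\iota_P$ for $v\in W$.

Let $E=\sum\eta_PP$ be a divisor on $C^\circ(K)$ with coefficients in $X_*(T)$. It defines a $T$-torsor on the cover, trivialized away from the support. Take the norm of this torsor to get an $S$-torsor, push it out to $G$, and glue it to $y$. We obtain a point $y(E)\in\mathcal Y(g)$ with
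$$y(E)_z=y_z\quad(z\in\Sigma),\qquad y(E)_z=\prod_{P\mapsto z}\iota_P\big(\eta_P(t-z)\big)\quad(z\notin\Sigma).$$
The construction also makes sense for relative Cartier divisors in families.

*Step 3: moving the divisor.*

Let $\Phi(E)$ be the connected component containing $\operatorname{sp}y(E)$. Fix $E$ and $\eta$, and enlarge $V_0$ so that $E$ is defined over it. Let $f_0$ be the monic polynomial vanishing on $\Sigma$ and on the image of the support of $E$. Put $f=f_0\cdot(t-z)$, where $z$ is the function $u^n$ on $C$.

The assignment $P\mapsto y(E+\eta P)$ is a section of $\mathcal Y_f(g)$ over $C^\circ$. Its closure is proper and birational over $C$. By Proposition 5.6 and Lemma 3.1(1), the closed fiber of this closure is a connected subset of $Y_{\le x}(\bar g)$. Every $P\in C^\circ(K)$ extends to an arc centered at the closed point of $C$. Hence $\Phi(E+\eta P)$ does not depend on $P$.

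It follows that $\Phi(E)$ depends only on $\deg E=\sum\eta_P\in X_*(T)$. Moreover,
$$y\big(E+\eta P-v(\eta)\,vP\big)=y(E)\qquad\text{for }v\in W.$$
Since $G$ is adjoint, the elements $\eta-v(\eta)$ generate the coroot lattice. So $\Phi(E)$ depends only on the image of $\deg E$ in $\pi_1(G)$.

*Step 4: conclusion.*

By Step 1 and Lemma 3.2, there is $h\in S(V(t))$ with $\bar h=1$ and $hy_z'=y_z$ for all $z\in\Sigma$. Then $hy'=y(E)$ for some $E$, and $\operatorname{sp}y'=\operatorname{sp}y(E)$ by (3.1). The hypothesis on $\kappa$ says that $\deg E$ vanishes in $\pi_1(G)$. Hence $\Phi(E)=\Phi(0)$. ∎

## 6. Proof of main theorems

By §2, the implication $(3)\Rightarrow(1)$ follows from the next proposition, applied to all $G(F)$-conjugates of $\gamma$.

**Proposition 6.1.** *Assume that all $n_i>0$. If $\gamma\in\mathbf G(F)$ satisfies (2.1), then $Y_{\le x}(\gamma)\cap\mathrm{Fl}^0$ is nonempty and connected.*

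### 6.1. Reduction to polynomial regular semisimple elements

We first reduce to regular semisimple $\gamma$, allowing a larger ground field. Take $\psi$ as in Lemma 5.5, and put $\gamma'=\gamma\,\psi(\varpi t^Ny)$ for $N$ large and $y\in k^M$ general. Then $\gamma'$ is regular semisimple over $K((t))$, satisfies (2.1), and specializes to $\gamma$.

Suppose that the proposition holds for $\gamma'$ over $K$. Nonemptiness for $\gamma$ follows by specialization. Given two points of $Y_{\le x}(\gamma)\cap\mathrm{Fl}^0$, both lie in $Y_{\le x}(\gamma')$ once $N$ is large. They are then joined by a connected projective subvariety over $K$. Its closure over a suitable $V_0$ has connected special fiber, which joins them in $Y_{\le x}(\gamma)$.

Now let $\gamma$ be regular semisimple, with centralizer $\tilde S$ in $\tilde G_F$. We claim that $Y_{\le x}(\gamma z)=Y_{\le x}(\gamma)$ for $z\in\tilde S(F)$ close to $1$.

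The conjugation map $\tilde G/\tilde S\times\tilde S^{\rm rs}\to\tilde G^{\rm rs}$ is finite. So the elements $h$ with $h\gamma zh^{-1}\in X_x$, for some $z$ near $1$, have bounded image in the affine variety $\tilde G/\tilde S$. On a bounded set, $hzh^{-1}$ tends to $1$ uniformly as $z\to1$. In particular it lies in $\tilde I$ for $z$ close to $1$, which proves the claim.

The map $z\mapsto b(\gamma z)$ is étale at $1$. So we may assume that the $b_i(\gamma)$ are polynomials in $u$. Since $F$ is $C_1$, the elements $\gamma$ and $\epsilon(b(\gamma))$ are conjugate under $\tilde G(F)$. We may therefore assume that
$$\gamma=\epsilon(b(\gamma))\in\mathbf G(k[t^{\pm1}]).$$

### 6.2. Argument for $(3)\Rightarrow(1)$

*Proof of Proposition 6.1.* Let $d\geq1$ be at least the degrees of the $b_i(\gamma)$. Let $\mathcal A$ be the vector space of tuples $a=(a_i)$ with $a_i\in k[u]\cap u^{m_i}F$ of degree at most $d$. Put
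$$Z=\{(a,\theta)\in\mathcal A\times\bar A\mid a|_{u=0}=\beta(\theta)\}.$$
The image of the linear map $a\mapsto a|_{u=0}$ contains the image of $\beta$. So $Z$ is the product of $\bar A$ with an affine space, and it is normal and irreducible. By (2.1), it contains the point $z_0=(b(\gamma),o)$.

Apply Proposition 5.3 at a geometric generic point $(a,\theta)$ of $Z$. The element it provides is regular semisimple with invariant $a$. So it equals $h^{-1}\epsilon(a)h$ for a loop $h$ in $\tilde G$. Let $\Gamma\subset Z\times\mathrm{Fl}^0$ be the closure of the point $(a,\theta,hI)$. It is integral, and it is proper and surjective over $Z$.

Every point $(a,\theta,hI)$ of $\Gamma$ satisfies $h^{-1}\epsilon(a)h\in X_x$. On the open part where this element lies in the open cell, we have
$$\theta(h^{-1}\epsilon(a)h)=\theta,\tag{6.1}$$
since this holds at the generic point. Let $E_d\subset\Gamma_{z_0}$ be the component given by Lemma 3.1(2). It is a nonempty connected subset of $Y_{\le x}(\gamma)\cap\mathrm{Fl}^0$.

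Let $c\in Y_{\le x}(\gamma)\cap\mathrm{Fl}^0$. It suffices to show that $c$ is connected to $E_d$ for all large $d$.

Write $c=h_cI$ with $h_c\in\tilde G(k[t^{\pm1}])$. Let $g$ be the lift of $h_c^{-1}\gamma h_c$ given by Lemma 5.5, and take $d$ at least the degrees of the $b_i(g)$. Put $g^*=\epsilon(b(g))$. This is a good lift of $\gamma$. We construct two points of $\mathcal Y(g^*)$.

*The first point.* The transporter from $g$ to $g^*$ in $\tilde G$ is a torsor under a torus over $V(t)$, and $h_c$ is a $k(t)$-point of it. By Lemma 3.2, there is $h\in\tilde G(V(t))$ with $hgh^{-1}=g^*$ and $\bar h=h_c$. The base point of $\mathcal F$ lies in $\mathcal Y(g)$. Its translate $y$ by $h$ lies in $\mathcal Y(g^*)$, and $\operatorname{sp}y=c$ by (3.1).

*The second point.* We have $\beta(\theta(g))=b(g)|_{u=0}\in\mathfrak m^r$. By Lemma 5.2(2), $\theta(g)$ extends to an arc in $\bar A$ centered at $o$. So $(b(g),\theta(g))$ is an arc in $Z$ centered at $z_0$. Lift it to an arc in $\Gamma$ centered in $E_d$. The generic point of the lift gives a point $y'\in\mathcal Y(g^*)$, supported at $0$, with $\operatorname{sp}y'\in E_d$.

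By Proposition 5.3, $g^*$ has no conjugate in $X_x\setminus IxI$ over $F_0$. So (6.1) applies to $y_0'$. The conjugates of $g^*$ defined by $y_0$ and $y_0'$ therefore lie in the open cell and have the same invariants $b(g)$ and $\theta(g)$. By Proposition 5.3 they are $\tilde I$-conjugate, which means that $y_0'\in S(F_0)y_0$.

Proposition 5.7, applied to $g^*$, now connects $c$ to $E_d$. ∎

### 6.3. Arguments for $(1)\Rightarrow(2)$ and $(2)\Rightarrow(3)$

The first implication is clear.

For the second, nonemptiness gives $\kappa(\gamma)=\kappa(w)$ and $\nu_\gamma\le\lambda_w$. The hypothesis on $\lambda_w$ gives $\langle\omega_i,\lambda_w\rangle>0$ for all $i$. By Proposition 4.1, no coefficient of $\lambda_w-\nu_\gamma$ vanishes. This proves Theorem 1.5, and with it Theorem 1.1. ∎

### 6.4. Proof of Corollary 1.2

The preimage of $Y^P(\mu,\gamma)$ in $\mathrm{Fl}$ is the union of the $Y_{\le w_v}(\gamma)$ for $v\in W$, where $X_{w_v}=\overline{Pt^{v\mu}P}$. Since $\lambda_{w_v}\ge\mu$, Theorem 1.1 applies to each $Y_{\le w_v}(\gamma)$ and to its subvariety $Y_{\le t^{v\mu}}(\gamma)$. So it suffices to find, in each component of $\mathrm{Fl}$, a connected subset of $Y^I(\mu,\gamma)$ meeting every $Y_{\le t^{v\mu}}(\gamma)$.

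After conjugating $\gamma$, we may assume that the component is $\mathrm{Fl}^0$ and that $\gamma\in X_{t^\mu}$. We will find the subset inside $G(\mathcal O)/I=G/B$. Its existence there is unaffected by a small $t$-adic change of $\gamma$. So we may also assume that $\gamma$ is polynomial and regular semisimple.

The element $x=w'=t^\mu$ satisfies Proposition 2.3(2) for any $p=p_0\in\mathbf a$. Let $g$ be the lift of $\gamma$ given by Lemma 5.5, and let $C$ be its cameral surface. A general point $(u,\tau)$ of $C$ determines the point $hB\in G/B$ with $h\tau h^{-1}=g(u)$. Let $E\subset G/B$ be the closed fiber of the closure of the graph of this rational map. It is connected, by Proposition 5.6 and Lemma 3.1(1).

Put $z=u^n$. The loop $h^{-1}g(t+z)h$ defines a point of $\mathrm{Fl}_{t(t+z)}$. Generically, this point has type at most $\mu$ at $t=-z$ and is the base point at $t=0$. The limit of this locus as $z\to0$ is $I\operatorname{Adm}(\mu)I/I$ [Zhu14, §3]. Hence $E\subset Y^I(\mu,\gamma)$.

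By Proposition 5.3, over $K((t))$ we have $g\in i\,\tilde T(K[[t]])\dot x\,i^{-1}$ for some $i\in\tilde I$. So along $u=0$ the closure of the graph contains the points $i\dot vI$, for all $v\in W$. These lie in $Y_{\le t^{v^{-1}\mu}}(g)$, and they specialize into $E$. So $E$ meets every $Y_{\le t^{v\mu}}(\gamma)$. ∎

### 6.5. Proof of Corollary 1.3

Let $M$ be the standard Levi subgroup whose simple roots are the $\alpha_i$ with $c_i>0$ or $\langle\alpha_i,\nu_\gamma\rangle=0$. Conjugate $\gamma$ into $M(F)$ so that its Newton point in $M$ is $\nu_\gamma$.

Any dominant $\mu'$ with $\nu_\gamma\le\mu'\le\mu$ has the same image as $\mu$ and $\gamma$ in $\pi_1(M)$. By Mazur's inequality and Theorem 4.2, our variety therefore equals the corresponding variety for $M$.

Suppose that $\alpha_i$ is a simple root of $M$ with $c_i=0$. Then
$$0\le\langle\alpha_i,\mu\rangle=\sum_{j\ne i}c_j\langle\alpha_i,\alpha_j^\vee\rangle\le0,$$
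so $c_j=0$ for every neighbor $j$ of $i$. Hence $M^{\rm ad}=M_1\times M_2$, where the pair is HN-irreducible in $M_1$ and $\mu$ is zero in $M_2$.

By Corollary 1.2, the set of components for $M_1$ is $\pi_1(M_1)$. By Lemma 4.3, the set of components for $M_2$ is its cocharacter lattice modulo the coroots $\alpha^\vee$ with $\operatorname{val}(1-\alpha(\gamma_T))>0$. Every root of $G$ satisfying this inequality is a root of $M$.

The set of components for $M$ is the pullback of the product of these two sets along $\pi_1(M)\to\pi_1(M^{\rm ad})$. This pullback is $X_*(T)/Q_{\mu,\gamma}$. ∎
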